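\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, enumerate, url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cubes and simplices]{The Monge-Amp\`ere Eigenvalue of High-Dimensional Cubes and Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the Monge-Amp\`ere eigenvalue of the cube and of the simplex in $\R^n$ as $n\to\infty$, answering a question of Le. In both cases the $n^{\text{th}}$ power of the eigenvalue is determined up to an absolute constant, in terms of a single solution of $f'=e^{-xf}$. We also locate the mass of the eigenfunction of the cube, and prove reverse isoperimetric inequalities for general convex bodies.
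\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
Let $K\subset\R^n$ be a convex body. The {\bf first eigenvalue problem} for the Monge-Amp\`ere operator asks for a convex function $u$ and a number $\lambda(K)>0$ such that:
\begin{equation}\label{eigen}
\begin{cases}
\det D^2u=(-\lambda(K)\,u)^n&\text{ in the interior of }K\\
u=0&\text{ on }\p K\\
\inf_K u=-1.
\end{cases}
\end{equation}
There is exactly one solution. This was proved by Lions \cite{Lio85} for smooth, uniformly convex $K$, and by Le \cite{Le18} in general.

The dependence of $\lambda(K)$ on the shape of $K$ has been studied from several directions \cite{Tso89, BNT09, Le18, Gu26}, but its asymptotic value in high dimensions has been computed only for ellipsoids. Le \cite{Le25} showed that the eigenvalue of the unit ball tends to $4$, and McCleerey, Pande and Wanasinghe \cite{MPW26} found the corresponding limit for the $k$-Hessian operator whenever $\frac nk$ converges. Both papers start by reducing the problem to an ODE in the radius.

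In \cite[Rmk. 1.4]{Le25}, Le asked for the large dimension behaviour of $\lambda$ on the cube and the simplex,
\[
Q^n:=[0,1]^n,\qquad \Sigma^n:=\{x\in\R^n \mid x_i\geq0,\ x_1+\dots+x_n\leq1\}.
\]
These are the conjectured minimizers of $\lambda$ at fixed volume \cite[Conj. 1.5]{Le18}. There is no radial reduction for them, and variables do not separate in \eqref{eigen}. Comparison with balls of the same mean width \cite{Tso89} and of the same volume \cite{BNT09, Le18} places $n\lambda(Q^n)$ asymptotically between $8\pi$ and $8\pi e$. For the simplex, the same two comparisons differ by a factor of order $\log n$.\\

We answer Le's question for both bodies. The constants come from the problem:
\begin{equation}\label{ode}
f'(x)=e^{-xf(x)}\ \text{ on }(0,\infty),\qquad \lim_{x\to0}f(x)=-\infty.
\end{equation}
By Lemma \ref{ode lemma}, \eqref{ode} has a unique solution. It has a single zero $a$, and increases to a finite limit $b>0$. Numerically, $a\approx1.671$ and $b\approx0.766$.

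\begin{theorem}\label{main}
For every $n\geq1$:
\[
\frac1{14}\leq \frac{n!}{(2a)^{2n}}\,\lambda(Q^n)^n\leq1,\qquad\qquad
\frac1{110}\leq\frac{n!\,b^{2n+2}}{(2n+1)!}\,\lambda(\Sigma^n)^n\leq1.
\]
In particular, as $n\to\infty$,
\[
\lambda(Q^n)=\frac{4ea^2}{n}\left(1-\frac{\log n}{2n}+O\Big(\frac1n\Big)\right),\qquad
\lambda(\Sigma^n)=\frac{4}{eb^2}\,\big(n+\log n+O(1)\big).
\]
\end{theorem}

The proof adapts the method of \cite{MPW26}, which in turn builds on \cite{Le25}. There, H\"older's inequality along a radius bounds the eigenfunction pointwise by its energy, and a test function made of two explicit pieces shows that this bound is asymptotically sharp. The reason is Laplace's method: in high dimensions the Rayleigh quotient is decided near a single level set. We show that both steps survive without any symmetry, if the radii of the ball are replaced by rays in the domain of the Legendre transform.

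The outcome is an estimate valid on every convex body. Write $h_K$ for the support function of $K$ and $\psi^*$ for the Legendre transform of $\psi$, and set:
\begin{equation}\label{Lambda intro}
\Lambda(K):=\inf_\psi\ \frac{\int_{\R^n}e^{\psi^*(p)-h_K(p)}\,dp}{\int_Ke^{-\psi(x)}\,dx},
\end{equation}
where $\psi$ runs over functions on the interior of $K$ (see Section 2.3).

\begin{theorem}\label{comparison}
For every convex body $K\subset\R^n$,
\[
n!\,\lambda(K)^n\leq\Lambda(K)\leq14\,n!\,\lambda(K)^n.
\]
Moreover, $\Lambda(K_1\times K_2)=\Lambda(K_1)\Lambda(K_2)$ for convex bodies $K_1,K_2$ of any dimensions.
\end{theorem}

This reduces the cube to an interval. A variant for cones, Proposition \ref{cone}, reduces the simplex to a half-line. In both cases the Euler-Lagrange equation of the one-dimensional quotient is the ODE in \eqref{ode}.\\

The minimizer for the interval also describes the eigenfunction of the cube. Set $\vp(x):=\int_a^xf$.

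\begin{theorem}\label{eigenfunction}
Let $u_n$ solve \eqref{eigen} on $Q^n$, and let $(X_1,\dots,X_n)$ be a random point of $Q^n$ with density proportional to $|u_n|^{n+1}$. As $n\to\infty$, the measures $\frac1n\sum_i\delta_{X_i}$ converge weakly, in probability, to the probability measure on $[0,1]$ with density proportional to $\exp\left(-\vp(2a\min\{x,1-x\})\right)$.
\end{theorem}

Our remaining results concern the minimization of $\lambda$. The quantity
\[
\Theta(K):=\lambda(K)\,|K|^{\frac2n}
\]
is affine invariant, and is largest for ellipsoids \cite{BNT09, Le18}. Le conjectured that it is smallest for $\Sigma^n$, and for $Q^n$ among centrally symmetric bodies. Gu \cite{Gu26} recently proved both statements in the plane.

The conjecture was modelled on Ball's reverse isoperimetric inequality \cite{Bal91}, which is proved by normalizing the John ellipsoid. If we normalize in this way, rather than by volume, then the simplex and the cube are asymptotically extremal:

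\begin{theorem}\label{john}
Suppose that the ellipsoid of largest volume in $K\subset\R^n$ is the unit ball, and let $\Delta$ be a regular simplex circumscribed about that ball. Then $\lambda(K)\geq110^{-\frac1n}\lambda(\Delta)$. If also $K=-K$, then $\lambda(K)\geq14^{-\frac1n}\lambda([-1,1]^n)$.
\end{theorem}

At fixed volume, we obtain a bound in terms of the normalized volume product
\[
\cM(K):=\Big(n!\,|K|\,\min_z|(K-z)^\circ|\Big)^{\frac1n}.
\]

\begin{theorem}\label{mahler}
Every convex body $K\subset\R^n$ satisfies $\Theta(K)\geq\frac2\pi\,(14\,n!)^{-\frac1n}\,\cM(K)^2$.
\end{theorem}

The constant $\frac2\pi$ cannot be increased, as balls show. Combining this with Theorem \ref{main} gives:

\begin{corollary}\label{cor}
There is an absolute $n_0$ such that, for $n\geq n_0$ and every convex body $K\subset\R^n$:
\begin{enumerate}[(a)]
\item $\Theta(K)>\frac23\,\Theta(\Sigma^n)$ if $\cM(K)\geq e$, and $\Theta(K)>\Theta(\Sigma^n)$ if $\cM(K)\geq\frac{10}3$;
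\item $\Theta(K)>\frac9{10}\,\Theta(Q^n)$ if $\cM(K)\geq4$, and $\Theta(K)>\Theta(Q^n)$ if $\cM(K)\geq4.21$.
\end{enumerate}
\end{corollary}

Mahler's conjecture predicts that $\cM(K)\geq\cM(\Sigma^n)\geq e$ for all $K$, and that $\cM(K)\geq4$ for symmetric $K$. The latter is classical for unconditional bodies \cite{SR81} and zonoids \cite{Rei86}, and proofs of both inequalities are given in the preprints \cite{OAI26a, OAI26b}. Granting those preprints, Corollary \ref{cor} shows that in high dimensions the two parts of Le's conjecture hold up to factors of $\frac23$ and $\frac9{10}$, and that every symmetric body has a larger eigenvalue than a simplex of the same volume. None of our proofs use \cite{OAI26a, OAI26b}. We do not prove Le's conjecture itself; Section 7 records what remains.

\subsection{Outline}
Section 2 fixes notation and establishes the basic properties of $\Lambda$. Theorem \ref{comparison} is proved in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{eigenfunction} in Section 5. Section 6 contains the proofs of Theorems \ref{john} and \ref{mahler} and of Corollary \ref{cor}. Section 7 gives numerical values and some open problems.

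\medskip

{\bf Statement on AI Usage:} This paper, including its proofs, was produced by an AI system (Claude).

\section{Background}

\subsection{Definitions and Notation}
A {\bf convex body} is a compact convex set with non-empty interior. We write $|K|$ for its volume, $K^\circ$ for its polar, $h_K(p):=\max_{x\in K}p\cdot x$ for its support function, and $t_+:=\max\{t,0\}$. Functions defined on a subset of $\R^n$ are extended by $+\infty$, and the {\bf Legendre transform} of $\psi$ is
\[
\psi^*(p):=\sup_x\,(p\cdot x-\psi(x)).
\]
If $\iota_K$ denotes the zero function on $K$, extended in this way, then $\iota_K^*=h_K$.

Let $\mathcal C(K)$ be the set of continuous convex functions on $K$ which vanish on $\p K$. For $u\in\mathcal C(K)$, with Monge-Amp\`ere measure $\MA(u)$, put:
\[
E[u]:=\int(-u)\,d\MA(u),\qquad I[u]:=\int_K(-u)^{n+1}\,dx.
\]
The Rayleigh quotient formula of Tso \cite{Tso90} and Le \cite[Thm. 1.1]{Le18} states that
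\begin{equation}\label{rayleigh}
E[u]\geq\lambda(K)^n\,I[u]\quad\text{ for all }u\in\mathcal C(K),
\end{equation}
with equality for the solution of \eqref{eigen}.

\subsection{The energy along rays}
The following identity is \cite[Lem. 2.2]{Zho26}; see also \cite{Gu26}. We include the short proof.

\begin{proposition}\label{energy}
If $u\in\mathcal C(K)$, then $u^*\geq h_K$ and $E[u]=(n+1)\int_{\R^n}(u^*-h_K)\,dp$.
\end{proposition}
\begin{proof}
Set $z:=u^*-h_K$, which is non-negative because $u\leq0$. For almost every $p$, the supremum defining $u^*(p)$ is attained only at $\nabla u^*(p)\in K$. On the interior of $K$, the measure $\MA(u)$ is therefore the push-forward of Lebesgue measure by $\nabla u^*$. Since $u=0$ on $\p K$ and $h_K$ is homogeneous of degree one,
\[
E[u]=\int_{\R^n}-u(\nabla u^*)\,dp=\int_{\R^n}(u^*-p\cdot\nabla u^*)\,dp=\int_{\R^n}(z-p\cdot\nabla z)\,dp.
\]
For a unit vector $\theta$ and $r\geq0$, we have
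\begin{equation}\label{ray}
z(r\theta)=\max_{x\in K}\big[-u(x)-r(h_K(\theta)-\theta\cdot x)\big].
\end{equation}
This is Lipschitz and non-increasing in $r$, and it tends to $0$ as $r\to\infty$, again because $u=0$ on $\p K$. Tonelli's theorem gives $\int_0^\infty(-\p_rz)\,r^ndr=n\int_0^\infty z\,r^{n-1}dr$, and we integrate over $\theta$.
\end{proof}

\subsection{An exponential Rayleigh quotient}
To treat cones, we define $\Lambda$ for functions as well as for bodies. A {\bf potential} is a lower semicontinuous convex $U:\R^n\to(-\infty,\infty]$ with $0<\int e^{-U}<\infty$. Let $D_U$ be the interior of $\{U<\infty\}$. A {\bf test function} is a Borel function $\psi:D_U\to(-\infty,\infty]$. We set:
\[
J_U[\psi]:=\int_{\{U^*<\infty\}}e^{\psi^*-U^*}\,dp,\qquad Z[\psi]:=\int_{D_U}e^{-\psi}\,dx,\qquad
\Lambda[U]:=\inf_{0<Z[\psi]<\infty}\frac{J_U[\psi]}{Z[\psi]}.
\]
When $U=\iota_K$ we write $J_K$ and $\Lambda(K)$; this is \eqref{Lambda intro}.

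Call $\psi$ {\bf truncated} if $e^{-\psi}$ is bounded and vanishes outside a compact subset of $D_U$. Every test function is a decreasing limit of truncated ones $\psi_j$, and then $J_U[\psi_j]\leq J_U[\psi]$ and $Z[\psi_j]\to Z[\psi]$. So the infimum may be taken over truncated functions, and $J_U[\psi]\geq\Lambda[U]\,Z[\psi]$ for all test functions. Testing with the zero function on a small ball shows that $\Lambda[U]<\infty$. For an invertible matrix $A$ and $y\in\R^n$, a change of variables gives:
\begin{equation}\label{affine}
\Lambda[U(A\,\cdot+y)]=(\det A)^2\,\Lambda[U].
\end{equation}

\begin{proposition}\label{product}
If $U(x_1,x_2)=U_1(x_1)+U_2(x_2)$ for potentials $U_1,U_2$, then $\Lambda[U]=\Lambda[U_1]\Lambda[U_2]$.
\end{proposition}
\begin{proof}
Test functions of the form $\psi_1(x_1)+\psi_2(x_2)$ show that $\Lambda[U]\leq\Lambda[U_1]\Lambda[U_2]$. Conversely, let $\psi$ be truncated and define $\chi(x_1):=-\log Z[\psi(x_1,\cdot)]$. For all $x_1$ and $p_1$,
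\[
\int_{\{U_2^*<\infty\}} e^{\psi^*(p_1,p_2)-U_2^*(p_2)}\,dp_2\geq e^{p_1\cdot x_1}J_{U_2}[\psi(x_1,\cdot)]\geq\Lambda[U_2]\,e^{p_1\cdot x_1-\chi(x_1)}.
\]
Take the supremum over $x_1$ and integrate against $e^{-U_1^*(p_1)}dp_1$. This gives
\[
J_U[\psi]\geq\Lambda[U_2]\,J_{U_1}[\chi]\geq\Lambda[U_1]\Lambda[U_2]\,Z[\chi],
\]
and $Z[\chi]=Z[\psi]$.
\end{proof}

Lower bounds for $\Lambda$ come from a change of variables of the kind used in transport proofs of integral inequalities, cf. \cite{Bar98}.

\begin{proposition}\label{subsolution}
Let $\Phi\in C^2(D_U)$ satisfy $D^2\Phi>0$ and $U^*(\nabla\Phi)<\infty$, and put
\[
G_\Phi:=\log\det D^2\Phi+x\cdot\nabla\Phi-U^*(\nabla\Phi).
\]
Then $J_U[\psi]\geq\int_{D_U} e^{G_\Phi-\psi}\,dx$ for every test function $\psi$. In particular, $\Lambda[U]\geq\inf e^{G_\Phi}$.

If moreover $G_\Phi$ is constant, $Z[\Phi]<\infty$, and $\nabla\Phi(D_U)$ has full measure in $\{U^*<\infty\}$, then $\Lambda[U]=e^{G_\Phi}$.
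\end{proposition}
\begin{proof}
The map $\nabla\Phi$ is a diffeomorphism onto its image. Substitute $p=\nabla\Phi(x)$ in $J_U[\psi]$ and use $\psi^*(\nabla\Phi(x))\geq x\cdot\nabla\Phi(x)-\psi(x)$. Under the extra hypotheses, both steps are equalities for $\psi=\Phi$.
\end{proof}

\subsection{Classical Inequalities}
We use Stirling's bounds
\[
\sqrt{2\pi n}\,(n/e)^n\leq n!\leq e\sqrt n\,(n/e)^n,
\]
and Pr\'ekopa's theorem \cite{Pre73} that marginals of log-concave functions are log-concave. The latter has the following standard consequence, cf. \cite{FMW16}. It will play the role of Laplace's method.

\begin{proposition}\label{variance}
Let $v$ be concave, bounded and positive on the interior of $K$, and let $q>0$. With respect to the probability measure with density proportional to $v^q$, the variance of $\log v$ is at most $\frac1q$.
\end{proposition}
\begin{proof}
The function $(w,q)\mapsto q\log\frac wq$ is concave, and increasing in $w$. Hence $(x,q)\mapsto(v(x)/q)^q$ is log-concave, and by Pr\'ekopa's theorem $\log\int v^q-q\log q$ is concave in $q$. Its second derivative is the variance minus $\frac1q$.
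\end{proof}

Three more results are needed in Section 6. The functional Santal\'o inequality \cite{AKM04, Leh09} says that if $e^{-\psi}$ is a Borel function with finite positive integral and barycenter $0$, then
\begin{equation}\label{santalo}
\int e^{-\psi}\,dx\int e^{-\psi^*}\,dp\leq(2\pi)^n.
\end{equation}
John's theorem (see \cite{Bal91}) says that if the largest ellipsoid in $K$ is the unit ball, then there are finitely many unit vectors $w_i$ and weights $c_i>0$ with
\begin{equation}\label{john decomposition}
\sum c_i\,w_i\otimes w_i=\mathrm{Id},\qquad\sum c_iw_i=0,\qquad w_i\cdot x\leq1\ \text{ on }K.
\end{equation}
Lastly, for unit vectors and weights satisfying the first of these identities, the Ball-Barthe lemma \cite{Bar98} says that
\begin{equation}\label{ball barthe}
\det\Big(\sum c_is_i\,w_i\otimes w_i\Big)\geq\prod s_i^{c_i}\quad\text{ for all }s_i>0.
\end{equation}

\section{Comparison of the two quotients}

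This section proves Theorem \ref{comparison} and its analogue for cones. We fix a convex body $K\subset\R^n$, and write $\lambda:=\lambda(K)$ and $N:=n+1$. One inequality follows by averaging \eqref{rayleigh}.

\begin{proposition}\label{easy}
We have $n!\,\lambda^n\leq\Lambda(K)$.
\end{proposition}
\begin{proof}
Let $\psi$ be truncated and $c\in\R$. Let $u_c$ be the supremum of the affine functions lying below $\min\{\psi-c,0\}$ on $K$. For large $C$, the convex function $-C\,\mathrm{dist}(\cdot,\p K)$ lies below $\min\{\psi-c,0\}$. Thus $-C\,\mathrm{dist}(\cdot,\p K)\leq u_c\leq0$, and so $u_c\in\mathcal C(K)$. Passing to the convex envelope does not change the Legendre transform, whence
\[
u_c^*=\max\{\psi^*+c,\,h_K\},\qquad -u_c\geq(c-\psi)_+.
\]
Proposition \ref{energy} and \eqref{rayleigh} now give:
\[
N\int_{\R^n}(c+\psi^*-h_K)_+\,dp\geq\lambda^n\int_K(c-\psi)_+^N\,dx.
\]
Multiply by $e^{-c}$ and integrate over $c\in\R$. Since $\int_\R(c+y)_+^j\,e^{-c}\,dc=j!\,e^y$, the result is $N\,J_K[\psi]\geq N!\,\lambda^nZ[\psi]$.
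\end{proof}

For the other inequality, we build a test function from $u\in\mathcal C(K)$. It is constant where $-u\geq1$, and logarithmic elsewhere:
\[
\psi_u:=-m\log\min\{-u,1\},\qquad m:=N+\tfrac14\sqrt N.
\]
The application to cones requires some room to dilate, so we estimate the larger quantity
\[
J^+_K[\psi]:=\int_{\R^n}\ \sup_{1\leq t\leq\tau}t^n\,e^{(\psi^*-h_K)(tp)}\,dp\ \geq J_K[\psi],\qquad\tau:=1+n^{-\frac12}.
\]

\begin{proposition}\label{key}
If $u\in\mathcal C(K)$ is non-zero and $E[u]<\infty$, then $J_K^+[\psi_u]\leq3.7\,n!\,E[u]$.
\end{proposition}
\begin{proof}
Put $v:=-u$. For a unit vector $\theta$, define $\omega(\theta)>0$ by
\[
\omega(\theta)^n:=nN\int_0^\infty(u^*-h_K)(r\theta)\,r^{n-1}\,dr.
\]
By Proposition \ref{energy}, $\int_{S^{n-1}}\omega^n\,d\theta=nE[u]$. Fix $\theta$ with $\omega=\omega(\theta)<\infty$. For $x$ in the interior of $K$, let $g(x):=h_K(\theta)-\theta\cdot x>0$. By \eqref{ray},
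\begin{equation}\label{holder}
\omega^n\geq nN\int_0^\infty\big(v(x)-rg(x)\big)_+\,r^{n-1}\,dr=\frac{v(x)^N}{g(x)^n}.
\end{equation}
For radial functions on the ball, this is the H\"older estimate of \cite{Le25, MPW26}.

Write $\sigma(x):=\min\{v(x),1\}^{N/n}\in(0,1]$ and $M:=\frac{mn}N=n+\frac n{4\sqrt N}$. Then $e^{-\psi_u}=\sigma^M$, and \eqref{holder} gives $g\geq\sigma/\omega$. Therefore
\[
e^{(\psi_u^*-h_K)(r\theta)}=\sup_x\,\sigma(x)^Me^{-rg(x)}\leq F(r/\omega),
\]
where
\[
F(\rho):=\max_{0<\sigma\leq1}\sigma^Me^{-\rho\sigma}=\begin{cases}e^{-\rho}&\text{ for }\rho\leq M\\ \left(\frac M{e\rho}\right)^M&\text{ for }\rho>M.\end{cases}
\]
Setting $H(\rho):=\rho^nF(\rho)$ and using polar coordinates with $\rho=r/\omega$, we obtain:
\begin{equation}\label{one dim}
J_K^+[\psi_u]\leq nE[u]\int_0^\infty\sup_{1\leq t\leq\tau}H(t\rho)\,\frac{d\rho}\rho.
\end{equation}

The function $H$ increases on $(0,n]$ and decreases on $[n,\infty)$. So the supremum equals $H(\tau\rho)$ for $\rho\leq\frac n\tau$, equals $H(n)=n^ne^{-n}$ for $\frac n\tau\leq\rho\leq n$, and equals $H(\rho)$ for $\rho\geq n$. The integral in \eqref{one dim} is thus
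\[
\int_0^\infty H(\rho)\,\frac{d\rho}\rho+n^ne^{-n}\log\tau\ \leq\ (n-1)!+\frac{M^ne^{-M}}{M-n}+\frac{n^ne^{-n}}{\sqrt n}.
\]
Now $M^ne^{-M}\leq n^ne^{-n}\leq(n-1)!\sqrt{n/2\pi}$ and $N\leq2n$. The right-hand side is therefore at most
\[
(n-1)!\left(1+\frac4{\sqrt\pi}+\frac1{\sqrt{2\pi}}\right)<3.7\,(n-1)!.\qedhere
\]
\end{proof}

Let now $u$ solve \eqref{eigen}, set $v:=-u$, and let $\bP$ be the probability measure on $K$ with density $v^N/I[u]$. For $s>0$, consider the shell
\[
A_s:=\{x\in K\mid se^{-4/\sqrt N}\leq v(x)\leq s\}.
\]
On $A_s$ we have $(v/s)^{m-N}\geq e^{-1}$. Since $E[u/s]=s^{-N}\lambda^nI[u]$, Proposition \ref{key} shows that:
\begin{equation}\label{shell}
J^+_K[\psi_{u/s}]\leq3.7\,n!\,\lambda^n\,s^{-N}I[u],\qquad\quad e^{-\psi_{u/s}}\geq e^{-1}s^{-N}v^N\ \text{ on }A_s.
\end{equation}

\begin{proof}[Proof of Theorem \ref{comparison}]
Choose $s$ with $\log s=\bE[\log v]+2/\sqrt N$. By Proposition \ref{variance} and Chebyshev's inequality, $\bP(A_s)\geq\frac34$. For $\psi:=\psi_{u/s}$, \eqref{shell} then gives $Z[\psi]\geq\frac3{4e}s^{-N}I[u]$. As $3.7\cdot\frac{4e}3<14$, it follows that
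\begin{equation}\label{good psi}
J_K[\psi]\leq J^+_K[\psi]\leq14\,n!\,\lambda^n\,Z[\psi].
\end{equation}
This is the upper bound for $\Lambda(K)$. The other two assertions are Propositions \ref{easy} and \ref{product}.
\end{proof}

We turn to cones. Define a potential on $\R^{n+1}$ by $U_K(t,tx):=t$ for $t\geq0$ and $x\in K$, and $U_K:=+\infty$ elsewhere. Its transform $U_K^*(p_0,p)$ is $0$ if $p_0+h_K(p)\leq1$, and $+\infty$ otherwise.

\begin{proposition}\label{cone}
We have $n!\,\lambda^n\leq(2n+1)!\,\Lambda[U_K]\leq110\,n!\,\lambda^n$.
\end{proposition}
\begin{proof}
A test function $\Psi$ for $U_K$ determines test functions $\psi_t(x):=\Psi(t,tx)$ for $K$, one for each $t>0$. We have $\Psi^*(p_0,p)=\sup_t\,(tp_0+\psi_t^*(tp))$. Substituting $p_0=1-q-h_K(p)$ gives:
\begin{equation}\label{cone J}
J_{U_K}[\Psi]=\int_0^\infty\!\!\int_{\R^n}\sup_{t>0}\,e^{t-qt+(\psi_t^*-h_K)(tp)}\,dp\,dq,\qquad Z[\Psi]=\int_0^\infty t^nZ[\psi_t]\,dt.
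\end{equation}

For the lower bound, replace the supremum by its value at a fixed $t$:
\[
J_{U_K}[\Psi]\geq e^t\,t^{-n-1}J_K[\psi_t]\geq e^t\,t^{-n-1}\Lambda(K)\,Z[\psi_t].
\]
Multiplying by $t^{2n+1}e^{-t}$ and integrating yields $(2n+1)!\,J_{U_K}[\Psi]\geq\Lambda(K)Z[\Psi]$. Now apply Proposition \ref{easy}.

For the upper bound, take $\psi$ as in \eqref{good psi}. Let $\psi_t:=\psi+t-n\log t$ for $2n\leq t\leq2n\tau$, and $\psi_t:=+\infty$ for other $t$. In \eqref{cone J}, bound $e^{-qt}$ by $e^{-2nq}$ and rescale $p$ by $2n$. This gives
\[
J_{U_K}[\Psi]\leq\frac{J_K^+[\psi]}{2n},\qquad Z[\Psi]=Z[\psi]\int_{2n}^{2n+2\sqrt n}t^{2n}e^{-t}\,dt.
\]
For $0\leq y\leq2\sqrt n$ we have $(1+\frac y{2n})^{2n}e^{-y}\geq e^{-y^2/4n}\geq e^{-1}$. So the last integral is at least $2\sqrt n\,e^{-1}(2n/e)^{2n}\geq\sqrt2\,e^{-2}(2n)!$. Hence
\[
(2n+1)!\,\Lambda[U_K]\leq\frac{2n+1}{2n}\cdot\frac{14e^2}{\sqrt2}\,n!\,\lambda^n\leq110\,n!\,\lambda^n.\qedhere
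\]
\end{proof}

\section{Asymptotics for the cube and the simplex}

It remains to compute $\Lambda$ for an interval and a half-line. We begin by solving \eqref{ode} with a shooting argument.

\begin{lemma}\label{ode lemma}
Problem \eqref{ode} has a unique solution $f$. It is increasing, has one zero $a$, and has a finite limit $b>0$ at infinity.
\end{lemma}
\begin{proof}
For $y_0>0$, consider the solution of
\[
y'(p)=-e^{-py(p)},\qquad y(0)=y_0,\qquad p\geq0.
\]
It is decreasing, and exists for as long as it is positive. Let $S_-$ be the set of $y_0$ for which $y$ reaches zero, and $S_+$ the set of $y_0$ for which $y$ has a positive limit.

The set $S_-$ is open, since $y'=-1$ at a zero. It contains $(0,1)$: a positive solution satisfies $y'\leq-e^{-py_0}$, and hence $y_0\geq1/y_0$. Next, $y_0\in S_+$ if and only if
\begin{equation}\label{trap}
y(P)>\eta+\eta^{-1}e^{-\eta P}\quad\text{ for some }P\geq0\text{ and }\eta>0.
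\end{equation}
Indeed, $y'\geq-e^{-\eta p}$ while $y\geq\eta$, so \eqref{trap} keeps $y$ above $\eta$; for the converse, let $\eta$ be half of the limit and take $P$ large. Thus $S_+$ is open, and it contains $(2,\infty)$.

These two sets are disjoint, so some $a>0$ lies in neither. The solution with $y_0=a$ is positive and tends to $0$. There is only one such solution, because the difference of two positive solutions $y_1>y_2$ is increasing.

On $(0,a]$, set $f:=-y^{-1}$, where $y^{-1}$ is the inverse function. Then $f'=e^{-xf}$, $f(a)=0$, and $f\to-\infty$ at $0$. Beyond $a$ we have $0<f'\leq1$, so $f$ continues to $(0,\infty)$. For $x\geq a+1$ we have $f'(x)\leq e^{-xf(a+1)}$, so $f$ has a finite positive limit.

Conversely, a solution of \eqref{ode} satisfies $f'\geq1$ while $f\leq0$, and so has a zero. Inverting $-f$ to the left of that zero produces a positive solution $y$ tending to $0$. This proves uniqueness.
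\end{proof}

Recall that $\vp(x)=\int_a^xf$. Let $W$ be the potential on $\R$ given by $W(x):=x$ for $x\geq0$, and $W(x):=+\infty$ for $x<0$.

\begin{proposition}\label{one dimensional}
We have $\Lambda([0,2a])=1$ and $\Lambda[W(b\,\cdot)]=1$. Consequently,
\[
\Lambda([0,1])=4a^2,\qquad\Lambda([-1,1])=a^2,\qquad\Lambda[W]=b^{-2}.
\]
For each of these potentials $U$, there is a $\Phi$ as in Proposition \ref{subsolution} with $G_\Phi\equiv\log\Lambda[U]$.
\end{proposition}
\begin{proof}
The transform of $W(b\,\cdot)$ is $0$ on $(-\infty,b]$ and $+\infty$ elsewhere. The derivative $\vp'=f$ maps $(0,\infty)$ onto $(-\infty,b)$, and $G_\vp=\log f'+xf=0$. Also $Z[\vp]<\infty$, since $\vp\geq0$ grows linearly. Proposition \ref{subsolution} gives $\Lambda[W(b\,\cdot)]=1$.

On $(0,2a)$, define $\vp_0(x):=\vp(\min\{x,2a-x\})$. This is $C^2$ because $\vp'(a)=0$, and $\vp_0'$ maps $(0,2a)$ onto $\R$. The support function of $[0,2a]$ is $2ap_+$, and we claim that:
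\begin{equation}\label{interval equation}
\log\vp_0''+x\vp_0'-2a(\vp_0')_+=0.
\end{equation}
For $x\leq a$ this is \eqref{ode}. For $x\geq a$, it is \eqref{ode} at the point $2a-x$. So $\Lambda([0,2a])=1$.

The remaining statements follow by rescaling. An affine change of variables acts on $\Lambda$ by \eqref{affine}, and multiplies $e^{G_\Phi}$ by the same factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{product} and \ref{one dimensional} give $\Lambda(Q^n)=(2a)^{2n}$, and the first estimate follows from Theorem \ref{comparison}.

For the simplex, use the coordinates $y_0:=t-(y_1+\dots+y_n)$ and $y_1,\dots,y_n$ on $\R^{n+1}$. This change of variables has determinant one, and turns $U_{\Sigma^n}(t,y)$ into $\sum_{i=0}^nW(y_i)$. Hence $\Lambda[U_{\Sigma^n}]=b^{-2n-2}$, and the second estimate follows from Proposition \ref{cone}.

Finally, up to factors bounded above and below, $n!$ equals $\sqrt n\,(n/e)^n$ and $\frac{(2n+1)!}{n!}$ equals $n\,(4n/e)^n$. Taking $n^{\text{th}}$ roots gives the two expansions.
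\end{proof}

\section{Concentration of the Eigenfunctions}

The idea of this section is to perturb the solution $\vp_0$ of \eqref{interval equation}. Each perturbation, inserted in Proposition \ref{subsolution}, gives a constraint on where the mass of the eigenfunction can lie.

We rescale to $K=[0,2a]^n$, so that $n!\,\lambda(K)^n\leq1$. Let $\bP$ be as in Section 3, and let $\mu_n:=\frac1n\sum_i\delta_{X_i}$, where $X$ has law $\bP$.

\begin{proposition}\label{deviation}
Let $T\in C^1(0,2a)$ with $T'>0$, and set $g_T:=\log T'+xT-2aT_+$. Then for every $\delta>0$,
\[
\lim_{n\to\infty}\bP\left(\int g_T\,d\mu_n>\delta\right)=0.
\]
\end{proposition}
\begin{proof}
Apply Proposition \ref{subsolution} with $\Phi(x)=\sum_i\int_a^{x_i}T$ and $\psi=\psi_{u/s}$. Here $G:=G_\Phi=\sum_ig_T(x_i)$, and \eqref{shell} gives
\[
\bE\big[e^G\,\mathbf 1_{A_s}\big]\leq3.7e<11\quad\text{ for all }s>0.
\]
For an integer $R\geq1$, the set where $|\log v-\bE[\log v]|\leq2R/\sqrt N$ is covered by $R$ shells $A_s$. By Proposition \ref{variance}, its complement has probability at most $\frac1{4R^2}$. Therefore
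\[
\bP(G>\delta n)\leq\frac1{4R^2}+11R\,e^{-\delta n}.
\]
Let $n\to\infty$, and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigenfunction}]
First take $T=\frac1{2a-x}-\frac1x$, and write $d(x):=\min\{x,2a-x\}$. Then $T'\geq d^{-2}$ and $xT-2aT_+\geq-1$, so that $g_T\geq-2\log d-1$. By Proposition \ref{deviation} with $\delta=1$,
\begin{equation}\label{tight}
\bP\left(\int-\log d\ d\mu_n\leq1\right)\to1.
\end{equation}

Next fix $\xi\in C_c^1(0,2a)$. For small $\e$ of either sign, take $T(x)=\vp_0'(x+\e\xi(x))$. Evaluating \eqref{interval equation} at $x+\e\xi(x)$, we find that
\[
g_T=\log(1+\e\xi')-\e\,\xi\,\vp_0'(x+\e\xi)=\e\,(\xi'-\xi\vp_0')+O(\e^2),
\]
uniformly in $x$. Apply Proposition \ref{deviation} with $\delta=\e^2$. Since $\e$ is arbitrary,
\begin{equation}\label{stein}
\int(\xi'-\xi\vp_0')\,d\mu_n\to0\quad\text{ in probability.}
\end{equation}

The probability measures on $[0,2a]$ form a compact metrizable space. Let $\nu$ be a random measure which is the limit in law of a subsequence of $\mu_n$. The function $-\log d$ is lower semicontinuous and bounded below, so \eqref{tight} shows that almost surely $\nu$ has no mass at the endpoints. Apply \eqref{stein} to $\xi=e^{\vp_0}\zeta$, for $\zeta$ in a countable dense subset of $C_c^1(0,2a)$. Almost surely, then, $\int\zeta'e^{\vp_0}\,d\nu=0$ for all $\zeta\in C_c^1(0,2a)$. This means that $\nu$ is the normalization of $e^{-\vp_0}dx$. As every subsequential limit is this one deterministic measure, $\mu_n$ converges to it in probability.
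\end{proof}

\section{Reverse Isoperimetric Inequalities}

The one-dimensional solutions can be superposed along any decomposition of the identity.

\begin{proposition}\label{superposition}
Let $V$ be either $\iota_{[-1,1]}$ or $W$. Suppose that $w_i\in\R^d$ are unit vectors and $c_i>0$ are weights with $\sum c_i\,w_i\otimes w_i=\mathrm{Id}$. If a potential $U$ on $\R^d$ satisfies $U(x)\geq\sum c_iV(w_i\cdot x)$, then $\Lambda[U]\geq\Lambda[V]^d$.
\end{proposition}
\begin{proof}
By Proposition \ref{one dimensional}, there is a function $\phi$ on $D_V$ with $G_\phi\equiv\log\Lambda[V]$. For $x\in D_U$, the points $t_i:=w_i\cdot x$ lie in $D_V$. Set $\Phi(x):=\sum c_i\phi(t_i)$ and $p_i:=\phi'(t_i)$, so that $\nabla\Phi=\sum c_ip_iw_i$. The hypothesis on $U$ and \eqref{ball barthe} give
\[
U^*(\nabla\Phi)\leq\sum c_iV^*(p_i),\qquad\log\det D^2\Phi\geq\sum c_i\log\phi''(t_i).
\]
Since $x\cdot\nabla\Phi=\sum c_it_ip_i$ and $\sum c_i=d$, we get $G_\Phi\geq\sum c_iG_\phi(t_i)=d\log\Lambda[V]$. Proposition \ref{subsolution} completes the proof.
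\end{proof}

\begin{proof}[Proof of Theorem \ref{john}]
Take $w_i,c_i$ as in \eqref{john decomposition}. If $K=-K$, then $|w_i\cdot x|\leq1$ on $K$. Proposition \ref{superposition} gives $\Lambda(K)\geq a^{2n}=\Lambda([-1,1]^n)$, and we apply Theorem \ref{comparison} to both bodies.

In general, we lift to $\R^{n+1}$ as in \cite{Bal91}. Put
\[
\tilde w_i:=\sqrt{\tfrac n{n+1}}\left(\tfrac1{\sqrt n},-w_i\right),\qquad\tilde c_i:=\tfrac{n+1}n\,c_i,\qquad L(s,y):=\sqrt{n+1}\,(s,\sqrt n\,y).
\]
The $\tilde w_i$ are unit vectors, and \eqref{john decomposition} gives $\sum\tilde c_i\,\tilde w_i\otimes\tilde w_i=\mathrm{Id}$. The potential $U_K\circ L$ is finite exactly when $s\geq0$ and $y\in\frac s{\sqrt n}K$. At such points $\tilde w_i\cdot(s,y)\geq0$ for all $i$, and
\[
\sum\tilde c_i\,\tilde w_i\cdot(s,y)=\sqrt{n+1}\,s=U_K(L(s,y)).
\]
Proposition \ref{superposition} with $V=W$ thus gives $\Lambda[U_K\circ L]\geq b^{-2n-2}$.

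When $K=\Delta$, the $\tilde w_i$ form an orthonormal basis, $\tilde c_i=1$, and $U_\Delta\circ L=\sum W(\tilde w_i\cdot(s,y))$ everywhere. So $\Lambda[U_\Delta\circ L]=b^{-2n-2}$, by Proposition \ref{product}. By \eqref{affine}, we conclude that $\Lambda[U_K]\geq\Lambda[U_\Delta]$. Now apply Proposition \ref{cone} to both bodies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mahler}]
Let $\psi$ be truncated, with $Z[\psi]>0$. Translating $K$ and $\psi$ together changes neither $J_K[\psi]$ nor $Z[\psi]$. We may therefore assume that $e^{-\psi}$ has barycenter $0$, which is then an interior point of $K$. The Cauchy-Schwarz inequality and \eqref{santalo} give:
\[
\big(2^nn!\,|K^\circ|\big)^2=\left(\int e^{-h_K/2}\,dp\right)^2\leq J_K[\psi]\int e^{-\psi^*}\,dp\leq(2\pi)^n\,\frac{J_K[\psi]}{Z[\psi]}.
\]
Hence $\Lambda(K)|K|^2\geq(2/\pi)^n\cM(K)^{2n}$, and Theorem \ref{comparison} gives the result.
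\end{proof}

For the unit ball, $\cM\to2\pi$ and $n\Theta\to8\pi e$, so the two sides of Theorem \ref{mahler} are asymptotically equal. To compare with the cube and the simplex, we need rigorous bounds for $a$ and $b$.

\begin{lemma}\label{constants}
We have $a^2<2.81$ and $b^{-2}<1.76$.
\end{lemma}
\begin{proof}
On $(-1,1)$, take $\psi(x)=-4\log(1-|x|)-4|x|$. Then $\psi^*(p)=|p|-4\log(1+|p|/4)$, so
\[
a^2=\Lambda([-1,1])\leq\frac{\int_0^\infty(1+p/4)^{-4}\,dp}{\int_0^1(1-x)^4e^{4x}\,dx}=\frac{4/3}{(3e^4-103)/128}<2.81.
\]

On $(0,\infty)$, take $\psi(x)=x+\frac{25}{16x}$. Then $\psi^*(p)=-\frac52\sqrt{1-p}$ for $p\leq1$, so $J_W[\psi]=\frac8{25}$. The substitutions $x=\frac54e^s$ and $y=2\sinh\frac s2$ give
\[
Z[\psi]=\frac54\int_\R e^{-\frac52\cosh s}\cosh s\,ds=\frac54\,e^{-\frac52}\int_\R e^{-\frac54y^2}\,\frac{1+y^2/2}{\sqrt{1+y^2/4}}\,dy.
\]
The fraction is at least $(1+\frac{y^2}2)(1-\frac{y^2}8)=1+\frac38y^2-\frac1{16}y^4$. Computing the Gaussian moments,
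\[
Z[\psi]\geq\frac54\,e^{-\frac52}\sqrt{\frac{4\pi}5}\cdot\frac{28}{25}>0.182.
\]
Thus $b^{-2}=\Lambda[W]<0.32/0.182<1.76$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main} and $|\Sigma^n|=1/n!$, we have $n\Theta(Q^n)\to4ea^2$ and $n\Theta(\Sigma^n)\to4e/b^2$. By Theorem \ref{mahler}, $n\Theta(K)\geq(1-o(1))\frac{2e}\pi\cM(K)^2$, where the error depends only on $n$. Lemma \ref{constants} then shows that, for all large $n$ and all $K$,
\[
\frac{\Theta(K)}{\Theta(\Sigma^n)}>\frac{\cM(K)^2}{2\pi\cdot1.76}>\frac{\cM(K)^2}{11.06},\qquad
\frac{\Theta(K)}{\Theta(Q^n)}>\frac{\cM(K)^2}{2\pi\cdot2.81}>\frac{\cM(K)^2}{17.66}.
\]
The four claims follow from $e^2>\frac23\cdot11.06$, $\left(\frac{10}3\right)^2>11.06$, $16>\frac9{10}\cdot17.66$ and $4.21^2>17.66$.
\end{proof}

\section{Numerical Results and Further Questions}

A coarse Runge-Kutta integration of \eqref{ode} gives $a^2\approx2.79$ and $b^{-2}\approx1.70$. These values are not certified, and no proof depends on them. They lead to the following limits; the entry for the ball is from \cite{Le25}.
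\[
\begin{array}{c|ccc}
K&\Sigma^n&Q^n&\text{ball}\\ \hline
\lim n\,\Theta(K)&4e/b^2\approx18.5&4ea^2\approx30.4&8\pi e\approx68.3
\end{array}
\]
The conical test function, which is asymptotically sharp on the ball \cite{Le25}, gives only $16e\approx43.5$ on the cube.

Three problems seem natural to us:
\begin{enumerate}
\item Do the two ratios bounded in Theorem \ref{main} converge as $n\to\infty$?
\item Is $\Lambda(K)|K|^2\geq(2a)^{2n}$ for every symmetric convex body $K\subset\R^n$?
\item What is the limit of the suitably normalized $k$-Hessian eigenvalue of $Q^n$ when $\frac nk\to\alpha>1$?
\end{enumerate}

Problem (2) is nearly equivalent to the symmetric case of Le's conjecture. By Theorem \ref{comparison}, a positive answer would give $\Theta(K)\geq14^{-1/n}\Theta(Q^n)$ for all symmetric $K$. Conversely, the conjecture for the product $K^j$ would give $(\Lambda(K)|K|^2)^j\geq\frac1{14}(2a)^{2nj}$, and letting $j\to\infty$ would answer (2). So a single symmetric body violating (2), in any dimension, would disprove that case of the conjecture.

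\end{document}
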